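\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\pagestyle{plain}
\title{Linear Sobolev Extension over Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^mX$ be the space of functions on $\R^n$ whose $m$-th derivatives belong to a Banach function space $X$. We study whether restrictions of such functions to an arbitrary set can be extended by a bounded linear operator. When the $L^q$ maximal operator is bounded on $X$ for some $q>n$, we give a necessary and sufficient condition on $X$ for the vector-valued problem. The condition holds for Lebesgue spaces with log-H\"older variable exponent. For $m,n\ge2$, we show that linear extension of scalar functions fails for every rearrangement-invariant $X$ other than $L^p$, and that no operator can serve two values of $p$ on all sets.
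\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \underline{Banach function space} on $\R^n$. That is, $X\subseteq L^1_{loc}$ is a Banach space that contains the indicator functions of cubes, $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$, and $0\le g_k\uparrow g$ implies $\|g_k\|_X\uparrow\|g\|_X$ (the Fatou property). The norm is $+\infty$ outside $X$. We have two classes of examples in mind:
\begin{itemize}
\item rearrangement-invariant spaces, in which $\|g\|_X$ depends only on the distribution of $|g|$, such as the Lebesgue, Orlicz and Lorentz spaces;
\item variable exponent spaces $L^{p(\cdot)}$, with norm
$$\|g\|_{p(\cdot)}:=\inf\Bigl\{t>0:\int_{\R^n}|g(x)/t|^{p(x)}\,dx\le1\Bigr\}.$$
\end{itemize}
For $m\ge1$, the Sobolev space $\X=L^mX$ consists of the functions $F\in W^{m,1}_{loc}(\R^n)$ with finite seminorm $\|F\|_\X:=\|\,|\nabla^mF|\,\|_X$. When $X=L^p$ this is the usual space $L^{m,p}(\R^n)$.

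A cube is a set $Q=Q(x,r)=x+(-r,r)^n$. We call $r$ its radius and write $tQ=Q(x,tr)$. Given $q$, put
$$\av{g}_Q:=\Bigl(\frac1{|Q|}\int_Q|g|^q\Bigr)^{1/q},\qquad M_qg(x):=\sup_{Q\ni x}\av{g}_Q,\qquad [g]_Q:=\frac{\|g\one_Q\|_X}{\|\one_Q\|_X}.$$
We call $X$ \underline{admissible} if $M_q$ is bounded on $X$ for some $q\in(n,\infty)$. For $X=L^p$ this means $p>n$. If $X$ is admissible, then $\X\subseteq C^{m-1}_{loc}$.

Suppose that the functions in $\X$ are continuous, and allow them to take values in $\R^D$. A \underline{system} consists of a set $E\subseteq\R^n$ and a $D\times D$ matrix $a_x$ for each $x\in E$. The trace of $F\in\X$ is the family $(a_xF(x))_{x\in E}$. An \underline{extension operator} with norm $A$ is a linear map that assigns to each trace $f$ a function $Tf\in\X$ with trace $f$, such that
$$\|Tf\|_\X\le A\inf\{\|F\|_\X: F\mbox{ has trace }f\}.$$
When we speak of an extension operator for a \emph{set} $E$, we mean the classical case $D=1$, $a_x=1$.

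Whitney's linear extension problem asks whether every set has an extension operator; see \cite{BrSh}. The answer is yes for $X=L^\infty$, by a theorem of Fefferman \cite{F2}. It is also yes for $X=L^p$ with $n<p<\infty$, by a theorem of Fefferman, Israel and Luli \cite{FIL}, which followed Israel's solution \cite{I} of the case $m=n=2$. These operators are built for one exponent at a time, so interpolation does not carry them to other spaces. This leaves two questions.

For which spaces $X$ do extension operators always exist? Can they be chosen independently of the exponent?

To answer the first question, we call a finite family $\cF$ of cubes \underline{separated} if the cubes $2Q$, $Q\in\cF$, are pairwise disjoint. We say that $X$ has \underline{property (G)} if there is a constant $K$ such that
\begin{equation}\tag{G}
K^{-1}\|g\|_X\le\Bigl\|\sum_{Q\in\cF}[g]_Q\one_Q\Bigr\|_X\le K\|g\|_X
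\end{equation}
for every separated family $\cF$ and every $g\in X$ that vanishes outside $\bigcup\cF$.

\begin{thm}\label{main}
Let $m,n\ge1$ and let $X$ be admissible. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ has property {\rm(G)}.
\item[(b)] For each $D\ge1$ there is a constant $A$ such that every system has an extension operator with norm $A$.
\item[(c)] There is a constant $A$ such that every system with $D=2$ and $E$ finite has an extension operator with norm $A$.
\end{itemize}
In {\rm(b)}, $A$ depends only on $m,n,D,q$, the norm of $M_q$ on $X$, and the constant in {\rm(G)}.
\end{thm}

In particular, (G) gives an extension operator for every set. In our two classes of examples, the obstruction already appears for scalar functions.

\begin{thm}\label{ri}
Let $m,n\ge2$, and let $X$ be a rearrangement-invariant space such that the functions in $L^mX$ are continuous. Suppose that the norm of $X$ is not equivalent to any $L^p$ norm, $1\le p\le\infty$. Then some closed set $E\subseteq\R^n$ has no extension operator of any norm. If equivalence fails for every $p$ even on functions supported in the unit cube, then $E$ can be taken compact.
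\end{thm}

Thus, for $m,n\ge2$, an admissible rearrangement-invariant space has extension operators for all closed sets if and only if it is a Lebesgue space. For instance, the theorem of \cite{FIL} becomes false, on a compact set, if $L^p$ is replaced by $L^p\log L$ or by a Lorentz space $L^{p,s}$ with $s\ne p$.

\begin{thm}\label{var}
Let $m,n\ge2$, and let $p(\cdot)$ be a bounded continuous exponent such that $X=L^{p(\cdot)}$ is admissible. Then all subsets of $\R^n$ have extension operators of uniformly bounded norm if and only if, for some $c\in(0,1)$,
\begin{equation}\label{crit}
\sup_{\cF\ \mathrm{separated}}\ \sum_{Q\in\cF}c^{1/\osc_Qp}<\infty.
\end{equation}
Here $\osc_Qp=\sup_Qp-\inf_Qp$ and $c^{1/0}=0$. Admissibility and \eqref{crit} both hold if $\inf p>n$ and $p$ is log-H\"older continuous, that is,
$$|p(x)-p(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad|p(x)-p_\infty|\le\frac{C}{\log(e+|x|)}.$$
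\end{thm}

A linear map that is an extension operator for both $L^{m,p_0}$ and $L^{m,p_1}$ is also one for $L^m(L^{p_0}\cap L^{p_1})$. Hence Theorem \ref{ri} answers the second question.

\begin{cor}\label{two}
Let $m,n\ge2$ and $\max(1,n/m)<p_0<p_1\le\infty$. There is a closed set $E\subseteq\R^n$ for which no linear map is an extension operator for both $L^{m,p_0}$ and $L^{m,p_1}$.
\end{cor}

The assumption $m,n\ge2$ is needed here. For $m=1$ and for $n=1$, Shvartsman \cite{S1,S2} proved that Whitney's operators work for all $p>n$ simultaneously.

We prove Theorem \ref{main} in Section \ref{sec2}, without using the $L^p$ case, and Theorems \ref{ri} and \ref{var} in Section \ref{sec3}. We do not decide whether (G) is necessary for scalar extension over a general admissible space, and all our positive results require admissibility.

Several earlier works should be mentioned. With disjoint cubes in place of separated ones, (G) is equivalent to a condition of Berezhnoi \cite{Be}; see Kopaliani \cite{Ko} and Nieraeth \cite{N}. Systems were studied in the $C^m$ setting by Fefferman and Luli \cite{FL}. For variable exponents, extension from regular domains is treated in \cite{DHHR}; we know of no published result for arbitrary sets when $m,n\ge2$. For recent work on the $L^p$ problem in the plane, see \cite{Pl}.

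Our construction uses Fefferman's labels and Calder\'on--Zygmund decomposition \cite{F1}, a version of the keystone cubes of \cite{I,FIL}, and invariant complementary spaces of polynomials as in \cite{CFIK}. A compactness argument takes the place of the quantitative induction on labels. In the counterexamples, a set is bent slightly away from a line in order to control the normal derivatives of the functions that vanish on it. This device is used in \cite{FIL2} to rule out operators of bounded depth. We combine it with the two-term block argument of Lindenstrauss and Tzafriri \cite{LT}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Let $X$ be admissible. Let $K\ge1$ bound the norm of $M_q$, and also the constant in (G) when that property is assumed. Until further notice, $C$ denotes constants determined by $m,n,D,q,K$. We write $\cP$ for the space of $\R^D$-valued polynomials of degree less than $m$, and $J_xF\in\cP$ for the Taylor polynomial of $F$ at $x$.

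Let $Q'\subseteq Q$ have radii $r'\le r$. Applying $M_q$ to $g\one_Q$ and to $\one_{Q'}$, we find that
\begin{equation}\label{avg}
\av{g}_Q\le K[g]_Q,\qquad\|\one_Q\|_X\le K(r/r')^{n/q}\|\one_{Q'}\|_X,\qquad r'[g]_{Q'}\le Kr[g]_Q.
\end{equation}
Put $|F|_Q:=\sup_Q|F|$, and let $\X(Q)$ be the space of functions on $Q$ with finite norm
$$\|F\|_Q:=|F|_Q+r^m[\nabla^mF]_Q.$$
Then $\|F\|_{Q'}\le K\|F\|_Q$. Morrey's inequality states that
\begin{equation}\label{morrey}
r^j|\nabla^j(F-J_xF)|_Q\le Cr^m\av{\nabla^mF}_Q\qquad(x\in Q,\ 0\le j<m).
\end{equation}
Together with \eqref{avg}, it gives
\begin{equation}\label{poinc}
\|F-J_xF\|_Q\le Cr^m[\nabla^mF]_Q,\qquad r^j|\nabla^jF|_Q\le C\|F\|_Q\quad(j<m).
\end{equation}
Consequently $\|\theta F\|_Q\le C\|F\|_Q$ whenever $|\nabla^j\theta|\le Cr^{-j}$ for $j\le m$.

Given a system, we call $F$ \underline{null} on a set $S$ if $a_xF(x)=0$ for all $x\in E\cap S$. We omit $S$ when $S=\R^n$. By composing with the trace map, we regard an extension operator as a bounded linear map $T:\X\to\X$ that annihilates null functions and for which $TF-F$ is always null. Similarly, a \underline{local operator} on $Q$ is a linear map $T:\X(Q)\to\X(Q)$ that annihilates the functions null on $Q$ and for which $TF-F$ is always null on $\frac12Q$.

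\begin{lem}\label{local}
If $X$ has property {\rm(G)} and $E$ is finite, then every cube carries a local operator of norm at most $C$.
\end{lem}

Write $u(S):=\one_S/\|\one_S\|_X$. Two finite sequences $(u_j)$ and $(v_j)$ in $X$ are $\Gamma$-equivalent if, for all real $t_j$,
\begin{align}
\Bigl\|\sum t_ju_j\Bigr\|_X&\le\Gamma\Bigl\|\sum t_jv_j\Bigr\|_X,\label{eq1}\\
\Bigl\|\sum t_jv_j\Bigr\|_X&\le\Gamma\Bigl\|\sum t_ju_j\Bigr\|_X.\label{eq2}
\end{align}
The next lemma does not require admissibility.

\begin{lem}\label{blocks}
Consider a system that has an extension operator with norm $A$. Let $\{Q_j\}$ be separated, let $u_j=u(2Q_j)$, and let $v_j\ge0$ be a unit vector of $X$ that vanishes outside $Q_j$. Let $\kappa,C_0>0$. Suppose that there are $U_j,V_j\in\X$, and linear maps $\lambda_j$ from the null functions to $L^\infty(Q_j)$, such that
\begin{align}
&U_j+V_j\mbox{ is null and }\lambda_j(U_j+V_j)=1,\label{b1}\\
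&|\nabla^mU_j|\le C_0u_j,\qquad|\nabla^mV_j|\le C_0\kappa v_j,\label{b2}\\
&\Bigl\|\sum\|\lambda_j(F)\|_\infty u_j\Bigr\|_X+\kappa\Bigl\|\sum\lambda_j(F)v_j\Bigr\|_X\le C_0\|F\|_\X\quad\mbox{for null }F.\label{b3}
\end{align}
Put $\kappa_0=2C_0^2(A+1)$ and $\Gamma=\kappa_0^2$. If $\kappa=\kappa_0$, then \eqref{eq1} holds. If $\kappa=1/\kappa_0$, then \eqref{eq2} holds.
\end{lem}

We first deduce Theorem \ref{main} from these lemmas, whose proofs occupy the subsections below. The implication (b)$\Rightarrow$(c) is trivial.

\medskip\noindent\emph{Proof that {\rm(a)} implies {\rm(b)}.}
Suppose first that $E$ is finite. Choose $Q=Q(x,r)$ with $E\subseteq\frac12Q$, and let $T_Q$ be given by Lemma \ref{local}. Define the quotient seminorm
\begin{equation}\label{dQ}
d_Q(F):=\inf\{\|F-\varphi\|_Q:\varphi\in\X(Q)\mbox{ is null on }Q\}.
\end{equation}
In the quotient space, the image of $\cP$ is the range of a projection of norm at most $\dim\cP$. Lifting this projection, we obtain a linear map $L:\X(Q)\to\cP$ that annihilates null functions, such that $d_Q(LF)\le Cd_Q(F)$ and $P-LP$ is null for $P\in\cP$. By \eqref{poinc},
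$$d_Q(F-LF)\le Cd_Q(F-J_xF)\le Cr^m[\nabla^mF]_Q.$$
Let $\chi$ be a standard cutoff supported in $Q$ and equal to $1$ on $\frac12Q$. Then $TF:=LF+\chi T_Q(F-LF)$ is an extension operator, and
$$\|TF\|_\X\le Cr^{-m}\|\one_Q\|_X\,d_Q(F-LF)\le C\|F\|_\X.$$

For arbitrary $E$ we pass to a limit, as in \cite{FIL}. Choose a finite $E_0\subseteq E$ such that every $P\in\cP$ null on $E_0$ is null on $E$. Let $\pi$ be a projection of $\cP$ onto the space of these polynomials. For finite $E'$ with $E_0\subseteq E'\subseteq E$, take the operator $T$ just constructed for $E'$, and put $T_{E'}F:=TF-\pi J_0TF$. This is again an extension operator for $E'$, and $J_0T_{E'}F\in\ker\pi$.

On $\ker\pi$, the expression $\max_{x\in E_0}|a_xP(x)|$ is a norm. Since $T_{E'}F-F$ is null on $E_0$, \eqref{morrey} shows that $J_0T_{E'}F$ is bounded independently of $E'$, for each fixed $F$. Hence $T_{E'}F$ is bounded in $W^{m,q}$ on each cube. Take its weak limit along a fixed ultrafilter that refines the inclusion order on the sets $E'$. The limit is linear in $F$, vanishes for null $F$, and has the same trace as $F$. Finally, the convex set
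$$\{G\in W^{m,q}(Q):\|\,|\nabla^mG|\one_Q\|_X\le C\|F\|_\X\}$$
is closed by the Fatou property, hence weakly closed. Letting $Q\uparrow\R^n$ gives the required bound.

\medskip\noindent\emph{Proof that {\rm(c)} implies {\rm(a)}.}
Let $\{Q_j\}$ be separated, with radii $r_j$. Cut $Q_j$ into congruent cubes $Q_{ji}=Q(x_{ji},s_j)$, and let $v_j=\sum_iv_{ji}\one_{Q_{ji}}\ge0$ have norm one. Put $\beta_j=r_j^m/\|\one_{2Q_j}\|_X$.

Choose a cubical grid of $m^n$ points in $2Q_j\setminus\frac32Q_j$, with spacing comparable to $r_j$. Choose another in each $Q_{ji}\setminus\frac12Q_{ji}$, with spacing comparable to $s_j$. Given $\kappa>0$, consider the system whose null functions $F=(F_1,F_2)$ are defined by the following equations: $F_2=0$ on the grids of the first kind, $F_1=0$ on those of the second kind, and
$$\beta_jF_1(x_{ji})=\kappa s_j^mv_{ji}F_2(x_{ji})\qquad\mbox{for all }j,i.$$
Let $\chi_j$ be a standard cutoff supported in $\frac32Q_j$ and equal to $1$ on $Q_j$. Fix $\eta\in C_0^\infty(Q(0,\frac12))$ with $\eta(0)=1$. Define
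$$U_j=(0,\beta_j\chi_j),\qquad V_j=\Bigl(\kappa s_j^m\sum_iv_{ji}\,\eta\Bigl(\frac{\cdot-x_{ji}}{s_j}\Bigr),0\Bigr),$$
and let $\lambda_j(F)=F_2(x_{ji})/\beta_j$ on $Q_{ji}$. Then \eqref{b1} and \eqref{b2} hold.

A polynomial of degree less than $m$ is determined by its values on such a grid. So for null $F$, \eqref{morrey} gives
$$|F_2|_{2Q_j}\le Cr_j^m\av{\nabla^mF}_{2Q_j},\qquad|F_1(x_{ji})|\le Cs_j^m\av{\nabla^mF}_{Q_{ji}}.$$
Both sums in \eqref{b3} are therefore bounded pointwise by $CM_q(\nabla^mF)$. This proves \eqref{b3}, with $C_0$ independent of $\kappa$.

Apply Lemma \ref{blocks} with $\kappa=\kappa_0$ and with $\kappa=1/\kappa_0$. We find that $(v_j)$ is $\Gamma$-equivalent to $(u(2Q_j))$. One possible choice is $v_j=u(Q_j)$, so every choice of $(v_j)$ is $\Gamma^2$-equivalent to $(u(Q_j))$. This is (G) for step functions.

For general $g$, let $g_k$ equal $\av{g}_{Q'}$ on each dyadic subcube $Q'$ of generation $k$ of each $Q_j$. Then $g_k\to|g|$ almost everywhere and $g_k\le M_qg$. Thus $\|g\|_X\le\liminf\|g_k\|_X$ and $\|g_k\|_X\le K\|g\|_X$. The same inequalities hold for each $g\one_{Q_j}$, and (G) follows. \hfill$\qed$

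\subsection{Singular sequences}\label{sing}

Here we prepare a proof of Lemma \ref{local} by contradiction. Fix $m,n,D,q,K$. A \underline{configuration} consists of a finite system and an admissible space $X$ with property (G), with these parameters. A change of variable $z\mapsto y+\rho z$ carries configurations to configurations and preserves the norms $\|\cdot\|_Q$.

For a configuration and a cube $Q$, define
$$A(Q):=\sup_{Q'\subseteq Q}\ \inf\{\|T\|:T\mbox{ is a local operator on }Q'\}\in[0,\infty].$$
If $Q$ contains at most one point of $E$, then $A(Q)\le1$. Indeed, when $E\cap Q'=\{x\}$ we let $TF$ be the constant obtained by projecting $F(x)$ orthogonally onto $(\ker a_x)^\perp$, and when $E\cap Q'=\emptyset$ we take $T=0$.

Fix a free ultrafilter on the positive integers. All limits in $k$ are taken along it, and ``for most $k$'' refers to a set that belongs to it. Let $Q^\circ=Q(0,1)$. A sequence of configurations, indexed by $k$, is \underline{singular} if $\lim A(\rho Q^\circ)=\infty$ for every $\rho>0$. We usually omit $k$ from the notation.

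Assume that Lemma \ref{local} is false. After rescaling, we find configurations with $A(k^{-1}Q^\circ)>k$. Hence singular sequences exist.

Given a singular sequence, let $I$ be the set of $\R^D$-valued polynomials $P$, of any degree, such that $\lim d_{Q^\circ}(P)=0$; see \eqref{dQ}. This is a module over the ring of scalar polynomials. Let $H_j$ be the space of degree $j$ homogeneous parts of those elements of $I$ that have no terms of degree less than $j$. The \underline{label} of the sequence is
$$(\dim H_0,\ldots,\dim H_{m-1}).$$
There are finitely many labels. We fix a singular sequence whose label is lexicographically largest. Until the end of the proof of Lemma \ref{local}, constants may depend on this sequence, but not on $k$.

A monomial is $z^\alpha$ times the $i$-th basis vector of $\R^D$. Order monomials first by $|\alpha|$, then lexicographically by $\alpha$, and then by $i$. The leading monomial of a nonzero polynomial is the smallest one that occurs in it. Let $\cA$ be the set of leading monomials of elements of $I$ that have degree less than $m$. Exactly $\dim H_j$ members of $\cA$ have degree $j$.

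Let $W\subseteq\cP$ be the span of the monomials of degree less than $m$ that are not in $\cA$. Since $I$ is a module, every monomial that divides a monomial of $W$ also belongs to $W$. Therefore $W$ is invariant under translations and dilations. In particular, $J_xF\in W$ if and only if the Taylor coefficients of $F$ at $x$ indexed by $\cA$ all vanish.

For $\mu\in\cA$, choose $P^\mu\in I$ with leading monomial $\mu$. By elimination, we arrange that $\mu$ has coefficient $1$ and that no other member of $\cA$ occurs in $P^\mu$. For each $k$, choose functions $\varphi^\mu$, null on $Q^\circ$, such that
$$\epsilon_k:=\max_\mu\|\varphi^\mu-P^\mu\|_{Q^\circ}\to0.$$
Let $\Phi$ be their span. (If $\cA$ is empty, then $\Phi=\{0\}$ and $\epsilon_k=0$.) By \eqref{avg},
\begin{equation}\label{small}
r^m[\nabla^m\varphi^\mu]_Q\le Cr^{m-1}(r+\epsilon_k)\qquad\mbox{for }Q\subseteq Q^\circ\mbox{ of radius }r.
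\end{equation}

By \eqref{poinc}, the Taylor coefficients of the $\varphi^\mu$ at $x$ indexed by $\cA$ form a matrix within $C(|x|+\epsilon_k)$ of the identity. So there is $\rho_0\in(0,1)$ such that, for most $k$ and all $x\in\rho_0Q^\circ$, the map $J_x$ is injective on $\Phi$ and
\begin{equation}\label{split}
\cP=J_x\Phi\oplus W.
\end{equation}
Moreover, if $x\in Q\subseteq\rho_0Q^\circ$ and $Q$ has radius $r$, then the coefficients of $\varphi\in\Phi$ in the basis $(\varphi^\mu)$ are at most $Cr^{1-m}|J_x\varphi|_Q$. With \eqref{poinc} and \eqref{small}, this gives
\begin{equation}\label{flat}
\|\varphi-J_x\varphi\|_Q\le C(r+\epsilon_k)|J_x\varphi|_Q\qquad(\varphi\in\Phi,\ x\in Q\subseteq\rho_0Q^\circ).
\end{equation}

\begin{lem}\label{rigid}
There is $\Lambda\ge2$ such that, for most $k$, every cube $B\subseteq\Lambda^{-1}Q^\circ$ with $A(\Lambda^{-1}B)>\Lambda$ satisfies
\begin{equation}\label{rig}
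|P|_B\le\Lambda\,d_B(P)\qquad\mbox{for all }P\in W.
\end{equation}
\end{lem}

\begin{proof}
Suppose not. A diagonal choice gives $\Lambda_k\to\infty$ and cubes $B_k=Q(y_k,\rho_k)$ that violate the statement for $\Lambda_k$. In particular, $y_k\to0$ and $\rho_k\to0$. Rescale the $k$-th configuration so that $B_k$ becomes $Q^\circ$. The new sequence is singular; we mark its objects by primes.

Since $W$ is invariant, there are $P_k\in W$ with $|P_k|_{Q^\circ}=1$ and $d'_{Q^\circ}(P_k)\to0$. Their limit is a nonzero element of $I'\cap W$. Taking its lowest homogeneous part, we see that there is a least $j_0<m$ with $H'_{j_0}\cap W\ne\{0\}$.

Let $\mu\in\cA$ have degree $j\le j_0$, and let $P^\mu_j$ be the degree $j$ part of $P^\mu$. Choose $\psi_k\in\Phi$ whose Taylor coefficient at $y_k$ is $1$ for $\mu$ and $0$ for the other members of $\cA$. All Taylor coefficients of $\psi_k$ at $y_k$ of order less than $m$ converge to those of $P^\mu$ at $0$. By \eqref{poinc} and \eqref{small},
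$$\rho_k^{-j}\|\psi_k-J_{y_k}\psi_k\|_{B_k}\le C\rho_k^{m-1-j}(\rho_k+\epsilon_k)\to0.$$
Hence, in the norm $\|\cdot\|_{Q^\circ}$ of the new sequence,
$$\rho_k^{-j}\psi_k(y_k+\rho_kz)=L_k(z)+P^\mu_j(z)+o(1),$$
where $L_k\in W$ has degree less than $j$. The left side is null on $Q^\circ$ for the new system.

If $|L_k|_{Q^\circ}\to\infty$, then $L_k/|L_k|_{Q^\circ}$ converges to a nonzero element of $I'\cap W$ of degree less than $j_0$. This contradicts the choice of $j_0$. So $L_k$ has a limit $L\in W$, and $L+P^\mu_j\in I'$. The choice of $j_0$ now forces $L=0$. Thus $P^\mu_j\in H'_j$.

The polynomials $P^\mu_j$ are linearly independent modulo $W$. It follows that $\dim H'_j\ge\dim H_j$ for all $j\le j_0$, with strict inequality for $j=j_0$. The new sequence has a larger label, which is impossible.
\end{proof}

Fix this $\Lambda$, and call $Q$ \underline{hard} if $A(Q)>\Lambda$. Any cube containing a hard cube is hard.

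\begin{lem}\label{trans}
There is $\rho>0$ such that the following holds for most $k$. If $Q\subseteq\rho Q^\circ$ is hard, then $B=\Lambda Q$ satisfies \eqref{rig}, and
\begin{equation}\label{tr}
\|\varphi\|_Q+|P|_Q\le C|J_x\varphi-P|_Q\qquad(x\in Q,\ \varphi\in\Phi,\ P\in W).
\end{equation}
\end{lem}

\begin{proof}
For small $\rho$, the cube $B$ lies in both $\Lambda^{-1}Q^\circ$ and $\rho_0Q^\circ$. Then Lemma \ref{rigid} gives \eqref{rig}. After decreasing $\rho$, we obtain from \eqref{flat} that $\|\varphi-J_x\varphi\|_B\le(2\Lambda)^{-1}|J_x\varphi|_B$ for most $k$. Since $\varphi$ is null on $B$,
\begin{align*}
|P|_B\le\Lambda\|P-\varphi\|_B&\le\Lambda|P-J_x\varphi|_B+\tfrac12|J_x\varphi|_B\\
&\le(\Lambda+\tfrac12)|P-J_x\varphi|_B+\tfrac12|P|_B.
\end{align*}
Thus $|P|_B$, $|J_x\varphi|_B$ and $\|\varphi\|_B$ are all at most $C|P-J_x\varphi|_B$. The norms $|\cdot|_B$ and $|\cdot|_Q$ are comparable on $\cP$, so \eqref{tr} follows.
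\end{proof}

\subsection{Proof of Lemma \ref{local}}

We keep the singular sequence of Section \ref{sing}, and fix $k$ for which \eqref{split} and Lemma \ref{trans} hold. Let $\hQ\subseteq\rho Q^\circ$ be a hard cube, of radius $\hr$. We shall construct a local operator on $\hQ$ of norm at most $C$. This gives $A(\rho Q^\circ)\le\max(C,\Lambda)$ for most $k$, contrary to singularity.

\medskip\noindent\emph{The decomposition.}
Let $S=\frac34\hQ$. Cut $S$ into congruent cubes of radius $r_0=\frac34\hr/\lceil1000\Lambda\rceil$. Then repeatedly bisect each cube $Q$ for which $16Q$ is hard. The process stops because $E$ is finite. Denote the final cubes by $Q_\nu=Q(x_\nu,r_\nu)$, and put $Q_\nu^*=3Q_\nu$. Since $16Q_\nu$ is not hard, $Q_\nu^*$ carries a local operator $T_\nu$ of norm at most $2\Lambda$.

If $6Q_\nu$ meets $6Q_{\nu'}$, then $r_{\nu'}\ge r_\nu/2$. Otherwise $r_{\nu'}\le r_\nu/4$, and the parent $Q^+$ of $Q_{\nu'}$ satisfies $16Q^+\subseteq16Q_\nu$, although $16Q^+$ is hard. Hence each $6Q_\nu$ meets at most $C$ of the cubes $6Q_{\nu'}$, and
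\begin{equation}\label{color}
\mbox{the cubes $Q_\nu^*$ can be divided into $C$ separated families.}
\end{equation}
For the same reason, there is a smooth partition of unity $1=\sum\theta_\nu$ on $S$, with $\theta_\nu=0$ outside $\frac54Q_\nu$ and $|\nabla^j\theta_\nu|\le Cr_\nu^{-j}$ for $j\le m$.

If $r_\nu<r_0$, then $33Q_\nu$ is hard, because it contains $16$ times the parent of $Q_\nu$. For these $\nu$ put $B_\nu=33\Lambda Q_\nu$. Then $B_\nu$ satisfies \eqref{rig}, and $5B_\nu\subseteq\hQ$. Go through the $B_\nu$ in order of increasing radius, and select a cube whenever its double is disjoint from the doubles of those already selected. The selected cubes $B_s$ form a separated family. For every $\nu$ with $r_\nu<r_0$, there is a selected index $s=s(\nu)$ with $r_s\le r_\nu$ and $B_s\subseteq5B_\nu$.

\medskip\noindent\emph{The operator.}
By \eqref{rig} and the Hahn--Banach theorem, there is a linear projection $L_s:\X(B_s)\to W$ with $|L_sG|_{B_s}\le Cd_{B_s}(G)$. For $F\in\X(\hQ)$, put $P_\nu=L_{s(\nu)}F$ if $r_\nu<r_0$, and $P_\nu=0$ if $r_\nu=r_0$. Define
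$$G_\nu:=T_\nu(F-P_\nu),\qquad G:=\sum_\nu\theta_\nu(P_\nu+G_\nu)\ \mbox{ on }S,\qquad TF:=\chi G,$$
where $\chi$ is a standard cutoff supported in $S$ and equal to $1$ on $\frac12\hQ$.

The map $T$ is linear and annihilates the functions null on $\hQ$. Since $P_\nu+G_\nu-F$ is null on $\frac32Q_\nu$, the function $TF-F$ is null on $\frac12\hQ$. It remains to show that $\|G\|_S\le C$ when $\|F\|_{\hQ}\le1$.

\medskip\noindent\emph{Comparison polynomials.}
For $x\in\hQ$, \eqref{split} gives $\varphi_x\in\Phi$ such that
$$R_x:=J_x(F-\varphi_x)\in W.$$
By \eqref{tr} on $\hQ$, applied with $P=-R_x$,
\begin{equation}\label{top}
\|\varphi_x\|_{\hQ}+|R_x|_{\hQ}\le C|J_xF|_{\hQ}\le C.
\end{equation}
Let $(\psi_i)$ be an Auerbach basis of $\Phi$ for the norm $\|\cdot\|_{\hQ}$, that is, a basis of unit vectors whose coordinate functionals have norm one. Put
$$g:=\Bigl(\hr^{\,-m}+|\nabla^mF|+\sum_i|\nabla^m\psi_i|\Bigr)\one_{\hQ}.$$
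By \eqref{top},
\begin{equation}\label{major}
|\nabla^m(F-\varphi_x)|\le Cg\quad\mbox{on $\hQ$, for every }x\in\hQ.
\end{equation}
Next, put $\widetilde g:=\sum_s[g]_{B_s}\one_{B_s}$, with the sum over the selected cubes, and $g^*:=M_q(g+\widetilde g)$. Then $g\le g^*$ almost everywhere. Property (G) and the boundedness of $M_q$ give
\begin{equation}\label{gstar}
\|g^*\|_X\le C\|g\|_X\le C\hr^{\,-m}\|\one_{\hQ}\|_X.
\end{equation}

Let $Q\subseteq\hQ$ be hard, of radius $r$, and let $x,y\in Q$. We have the identity
$$J_x(\varphi_y-\varphi_x)-(R_x-R_y)=J_y(F-\varphi_y)-J_x(F-\varphi_y).$$
Apply \eqref{tr} to the left side, and \eqref{morrey} and \eqref{major} to the right side. The result is
\begin{equation}\label{RR}
|R_x-R_y|_Q\le Cr^m\av{g}_Q.
\end{equation}

We claim that
\begin{equation}\label{PR}
|P_\nu-R_{x_\nu}|_{Q_\nu^*}\le Cr_\nu^m\inf_{Q_\nu^*}g^*.
\end{equation}
For $r_\nu=r_0$, this follows from \eqref{top}, because $g^*\ge\hr^{\,-m}$ on $\hQ$. Otherwise, let $s=s(\nu)$. The projection $L_s$ annihilates $\varphi_{x_s}$ and fixes $R_{x_s}$. So by \eqref{poinc} and \eqref{major},
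$$|P_\nu-R_{x_s}|_{B_s}=|L_s(F-\varphi_{x_s}-R_{x_s})|_{B_s}\le Cr_s^m[g]_{B_s}.$$
The polynomial on the left has degree at most $m-1$. Since $n/q<1$, we obtain
$$|P_\nu-R_{x_s}|_{5B_\nu}\le Cr_\nu^m\frac{r_s}{r_\nu}[g]_{B_s}\le Cr_\nu^m\Bigl(\frac{r_s}{r_\nu}\Bigr)^{n/q}[g]_{B_s}\le Cr_\nu^m\av{\widetilde g}_{5B_\nu}.$$
Adding \eqref{RR} for the hard cube $5B_\nu$ and the points $x_s,x_\nu$ proves \eqref{PR}.

Suppose that $z\in Q_\nu^*\cap Q_{\nu'}^*$. Then $x_{\nu'}\in33Q_\nu$. We estimate $R_{x_\nu}-R_{x_{\nu'}}$ by \eqref{RR} on $33Q_\nu$ if $r_\nu<r_0$, and by \eqref{top} if $r_\nu=r_0$. Together with \eqref{PR}, this yields
\begin{equation}\label{PP}
|P_\nu-P_{\nu'}|_{Q_\nu^*}\le Cr_\nu^mg^*(z).
\end{equation}

\medskip\noindent\emph{The norm of $G$.}
On $S$ we have $\sum_{\nu'}\theta_{\nu'}P_{\nu'}=P_\nu+\sum_{\nu'}\theta_{\nu'}(P_{\nu'}-P_\nu)$ for each $\nu$. Differentiating this identity on $Q_\nu$ and using \eqref{PP}, we get
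\begin{equation}\label{part1}
\Bigl|\nabla^m\sum_\nu\theta_\nu P_\nu\Bigr|\le Cg^*\quad\mbox{almost everywhere on }S.
\end{equation}
Since $T_\nu$ annihilates $\varphi_{x_\nu}$, the estimates \eqref{poinc}, \eqref{major} and \eqref{PR} give
\begin{equation}\label{Gnu}
\|G_\nu\|_{Q_\nu^*}\le2\Lambda\|F-\varphi_{x_\nu}-P_\nu\|_{Q_\nu^*}\le Cr_\nu^m[g^*]_{Q_\nu^*}.
\end{equation}
By the Leibniz rule, $|\nabla^m(\theta_\nu G_\nu)|\le Cw_\nu$ on $S$, where
$$w_\nu:=\bigl(|\nabla^mG_\nu|+r_\nu^{-m}\|G_\nu\|_{Q_\nu^*}\bigr)\one_{Q_\nu^*}.$$
By \eqref{Gnu}, $[w_\nu]_{Q_\nu^*}\le C[g^*]_{Q_\nu^*}$. On each of the families in \eqref{color}, the two inequalities in (G) now give
$$\Bigl\|\sum w_\nu\Bigr\|_X\le C\Bigl\|\sum[g^*]_{Q_\nu^*}\one_{Q_\nu^*}\Bigr\|_X\le C\|g^*\|_X.$$
With \eqref{part1}, \eqref{gstar} and \eqref{avg}, this shows that $\hr^{\,m}[\nabla^mG]_S\le C$.

Finally, \eqref{top}, \eqref{PR}, \eqref{Gnu} and \eqref{avg} imply that
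$$|P_\nu+G_\nu|_{Q_\nu^*}\le C+Cr_\nu^m[g^*]_{Q_\nu^*}\le C+C\hr^{\,m}[g^*]_{\hQ}\le C.$$
Hence $\|G\|_S\le C$, and so $\|TF\|_{\hQ}\le C$. This is the desired contradiction. There are no singular sequences, and Lemma \ref{local} holds with a constant determined by $m,n,D,q,K$. \hfill$\qed$

\subsection{Proof of Lemma \ref{blocks}}

Let $T$ be the extension operator. Then $\Pi=\mathrm{Id}-T$ is a projection onto the null functions, of norm at most $A+1$. Put $\alpha_j=\lambda_j(\Pi U_j)$ and $\beta_j=\lambda_j(\Pi V_j)$. By \eqref{b1}, $\alpha_j+\beta_j=1$ on $Q_j$.

For independent random signs $\sigma_i$,
$$t_j\alpha_j=\mathbb{E}\Bigl[\sigma_j\lambda_j\Bigl(\Pi\sum_i\sigma_it_iU_i\Bigr)\Bigr],$$
and the same formula holds with $\beta_j$ and $V_i$. Each term on the left of \eqref{b3} is a seminorm of the sequence $(\lambda_j(F))$ that is unchanged by signs. Hence \eqref{b2} and \eqref{b3} imply
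\begin{align}
\kappa\Bigl\|\sum t_j\alpha_jv_j\Bigr\|_X&\le\frac{\kappa_0}2\Bigl\|\sum t_ju_j\Bigr\|_X,\label{d1}\\
\Bigl\|\sum t_j\|\beta_j\|_\infty u_j\Bigr\|_X&\le\frac{\kappa_0\kappa}2\Bigl\|\sum t_jv_j\Bigr\|_X.\label{d2}
\end{align}

Let $\kappa=\kappa_0$. With a single nonzero $t_j$, \eqref{d1} gives $\|\alpha_jv_j\|_X\le\frac12$. Therefore $\|\beta_j\|_\infty\ge\|\beta_jv_j\|_X\ge\frac12$, and \eqref{d2} implies \eqref{eq1}.

Let $\kappa=1/\kappa_0$. With a single nonzero $t_j$, \eqref{d2} gives $\|\beta_j\|_\infty\le\frac12$. Therefore $\alpha_j\ge\frac12$ on $Q_j$, and \eqref{d1} implies \eqref{eq2}. \hfill$\qed$

\section{Proofs of Theorems \ref{ri} and \ref{var}}\label{sec3}

In this section $m,n\ge2$ and all functions are scalar. Let $Q_j=Q(c_j,r_j)$ form a separated family. We consider subsets $\Sigma_j\subseteq Q_j$ in two settings:
\begin{itemize}
\item[(i)] $X$ is admissible, and $\Sigma_j=Q(y_j,s_j)$ is a cube;
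\item[(ii)] $X$ is rearrangement-invariant, the functions in $\X$ are continuous, and $\Sigma_j$ is the slab $\{z\in Q_j:|(z-c_j)_2|<s_j\}$.
\end{itemize}

\begin{lem}\label{bend}
In either setting, for each $A\ge1$ there are $\Gamma\ge1$ and $\epsilon\in(0,\frac14]$, independent of the sets $Q_j$ and $\Sigma_j$, with the following property. Suppose that
\begin{equation}\label{thin}
\frac{s_j}{\|\one_{\Sigma_j}\|_X}\le\epsilon\,\frac{r_j}{\|\one_{2Q_j}\|_X}\qquad\mbox{for all }j,
\end{equation}
and that $(u(\Sigma_j))$ is not $\Gamma$-equivalent to $(u(2Q_j))$. Let $\Omega=\bigcup2Q_j$. Then there is a compact $E_0\subseteq\Omega$ such that no set $E$ with $E\cap\Omega=E_0$ has an extension operator with norm $A$.
\end{lem}

Let $X$ be rearrangement-invariant. For $\tau\in(0,\infty)^N$ and $t\in\R^N$, put $\|t\|_\tau:=\|\sum t_ju(S_j)\|_X$, where the $S_j$ are disjoint sets of measures $\tau_j$. The next lemma is a simple relative of Zippin's theorem \cite{Z}.

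\begin{lem}\label{lp}
Let $0<\delta\le\infty$. Suppose that the norms $\|\cdot\|_\tau$ on $\R^N$ with $\sum\tau_j<\delta$ are all equivalent, with a constant independent of $N$ and $\tau$. Then, for some $p\in[1,\infty]$, the norms of $X$ and $L^p$ are equivalent on functions that vanish outside a set of measure less than $\delta$.
\end{lem}

We use the following standard facts \cite[Chapter 2]{BS}. Let $\omega(t)$ be the norm of the indicator of a set of measure $t$. Both $\omega(t)$ and $\overline\omega(t):=t/\omega(t)$ are nondecreasing, and $\int_S|g|\le\overline\omega(|S|)\|g\|_X$. Also, for disjoint sets $S_j$ of finite positive measure,
\begin{equation}\label{cond}
\Bigl\|\sum_j\Bigl(\frac1{|S_j|}\int_{S_j}|g|\Bigr)\one_{S_j}\Bigr\|_X\le\|g\|_X.
\end{equation}

We derive the two theorems before proving the lemmas.

\medskip\noindent\emph{Proof of Theorem \ref{ri}.}
If $\overline\omega(0+)>0$, then $\omega(t)\le Ct$, so $\|g\|_X\le C\|g\|_1$ by the triangle inequality and the Fatou property. In that case the norms of $X$ and $L^1$ are equivalent on the unit cube, and on all of $\R^n$ if $\overline\omega$ is bounded. The hypothesis therefore implies that $\overline\omega(0+)=0$ or $\overline\omega(\infty)=\infty$.

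Fix an integer $A\ge1$, and take $\Gamma,\epsilon$ from Lemma \ref{bend}. By Lemma \ref{lp} with $\delta=\infty$, there are $\tau',\tau''$ whose norms are not $\Gamma^2$-equivalent. We claim that there are $\sigma,\tau$ whose norms are not $\Gamma$-equivalent and which satisfy
\begin{equation}\label{thin2}
2^n\overline\omega(\sigma_j)\le\epsilon\,\overline\omega(\tau_j)\qquad\mbox{for all }j.
\end{equation}
If $\overline\omega(0+)=0$, take all $\sigma_j$ very small; then $\tau=\tau'$ or $\tau=\tau''$ works. If $\overline\omega(\infty)=\infty$, take all $\tau_j$ very large; then $\sigma=\tau'$ or $\sigma=\tau''$ works.

Choose separated cubes with $|2Q_j|=\tau_j$, and put $s_j=2^nr_j\sigma_j/\tau_j$. By \eqref{thin2} and monotonicity, $s_j\le\epsilon r_j$. The slab $\Sigma_j$ then has measure $\sigma_j$, and \eqref{thin2} is the same as \eqref{thin}. Lemma \ref{bend} provides a compact set $E_A$ inside $\Omega_A=\bigcup2Q_j$.

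We are free to position the cubes. We place them so that the sets $\Omega_A$, $A=1,2,\ldots$, are disjoint and tend to infinity. Then $E=\bigcup E_A$ is closed and has no extension operator.

Now suppose that equivalence fails for every $p$ on the unit cube. Then $\overline\omega(0+)=0$. The conclusion of Lemma \ref{lp} fails for every $\delta>0$, since the unit cube is a finite union of sets of measure less than $\delta$. So we may take $\sum\tau_j$ as small as we please. Cubes of total volume $\delta$ can be packed disjointly into a cube of volume $C(n)\delta$: round their sides up to powers of $2$, and place them in a dyadic grid in order of decreasing size. Hence the $\Omega_A$ can be put in disjoint cubes that avoid the origin and converge to it. The set $E=\{0\}\cup\bigcup E_A$ is compact and has no extension operator. \hfill$\qed$

\medskip\noindent\emph{Proof of Theorem \ref{var}.}
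Let $\{Q_j\}$ be separated. Write $p_j^-$ and $p_j^+$ for the infimum and supremum of $p$ on $Q_j$. Put $o_j=p_j^+-p_j^-$ and $\overline p=\sup p$. If $v_j$ is a unit vector that vanishes outside $Q_j$, and $0\le t_j\le1$, then
\begin{equation}\label{mod}
\sum t_j^{p_j^+}\le\int\Bigl|\sum t_jv_j(x)\Bigr|^{p(x)}dx\le\sum t_j^{p_j^-}.
\end{equation}

Assume \eqref{crit}. By considering separately the cases $t^{o_j}\ge c$ and $t^{o_j}<c$, we see that
$$t^{p_j^-}\le c^{-1}t^{p_j^+}+c^{1/o_j}\qquad(0\le t\le1).$$
Thus the right side of \eqref{mod} is bounded by a constant whenever the left side is at most $1$. It follows that any two such sequences $(v_j)$ are equivalent, with a uniform constant. This is property (G), and Theorem \ref{main} gives the extension operators.

Conversely, suppose that every set has an extension operator with norm $A$. Let $y_j\in Q_j$ and $\Sigma_j=Q(y_j,s)$. By \eqref{avg} and $q>n$, condition \eqref{thin} holds for small $s$. Lemma \ref{bend} shows that $(u(\Sigma_j))$ is $\Gamma$-equivalent to $(u(2Q_j))$. As $s\to0$, continuity of $p$ gives
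$$\Bigl\|\sum t_ju(\Sigma_j)\Bigr\|_X\to\inf\Bigl\{a>0:\sum|t_j/a|^{p(y_j)}\le1\Bigr\}.$$
The norms on the right, for different choices of the points $y_j$, are therefore $\Gamma^2$-equivalent. Letting $p(y_j)$ tend to $p_j^+$ and to $p_j^-$, we obtain, for $t_j\ge0$,
\begin{equation}\label{nak}
\sum t_j^{p_j^+}\le1\quad\Longrightarrow\quad\sum t_j^{p_j^-}\le\Gamma^{2\overline p}.
\end{equation}

Put $\gamma=\frac12\Gamma^{-2\overline p}$ and $t_j=\gamma^{1/o_j}$. Then $t_j^{p_j^-}=\gamma^{-1}t_j^{p_j^+}$ and $t_j^{p_j^+}\le\frac12$. If $\sum t_j^{p_j^+}>1$, then some subsum lies in $(\frac12,1]$. Replacing the other $t_j$ by zero, we contradict \eqref{nak}. Hence $\sum t_j^{p_j^+}\le1$, which proves \eqref{crit} with $c=\gamma^{\overline p}$.

Finally, let $p$ be log-H\"older continuous and let $n<q<\inf p$. The Hardy--Littlewood maximal operator is bounded for every bounded log-H\"older exponent with infimum greater than $1$; see \cite[Chapter 4]{DHHR}. Applied to $p(\cdot)/q$, this gives admissibility. In a separated family, at most one cube has $0\in2Q$. For any other cube $Q=Q(x,r)$, $|z|$ is comparable to $|x|$ on $Q$. So
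$$\log(e+1/r)+\log(e+|x|)\le C/\osc_Qp.$$
For small $c$ it follows that
$$c^{1/\osc_Qp}\le r^n(e+|x|)^{-n-1}\le C\int_Q(e+|z|)^{-n-1}dz.$$
Summing over the family proves \eqref{crit}. \hfill$\qed$

\subsection{Proof of Lemma \ref{bend}}

Given $\kappa>0$ with $\kappa\epsilon\le\frac14$, we construct a set $E_0$ for which the hypotheses \eqref{b1}--\eqref{b3} hold with $v_j=u(\Sigma_j)$. The constants below depend only on $m,n$, and on $q,K$ in setting (i). We work in one cube, omit the index $j$, and translate so that $Q=Q(0,r)$. Note that \eqref{thin} implies $s\le r/4$. Put
$$h:=\frac{s}{2m},\qquad\theta:=\kappa\,\frac hr\,\frac{\|\one_{2Q}\|_X}{\|\one_\Sigma\|_X}\le\frac14.$$

In setting (i), let $Y$ consist of the center of $\Sigma$. In setting (ii), let
$$Y:=\bigl\{y\in[-r/2,r/2]^n:\ y_2=0,\ \operatorname{dist}(y_1,(m+1)h\mathbb{Z})\le h/4\bigr\}.$$
This set has $(n-1)$-dimensional measure comparable to $r^{n-1}$. In both settings, $y_2$ is the same for all $y\in Y$.

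For $y\in Y$, let $y^+$ be obtained from $y$ by changing the second coordinate to $7r/4$. With $e_1,e_2$ denoting coordinate vectors, define
$$Z(y):=\{y+ihe_1:1\le i\le m\}\cup\{y+lhe_2:1\le l\le m-2\}\cup\{y+\theta he_2,\ y^+\}.$$
The part of $E_0$ in $2Q$ is the compact set $\bigcup_{y\in Y}Z(y)$.

Let $\chi$ be a standard cutoff supported in $\frac32Q$ and equal to $1$ on $Q$. Put
$$U(z):=\frac{r}{\|\one_{2Q}\|_X}\,\chi(z)\prod_{l=0}^{m-2}(z_2-y_2-lh).$$
Then $|\nabla^mU|\le Cu(2Q)$. For $y\in Y$, the function $U$ vanishes at $y$ and at all points of $Z(y)$ except $y+\theta he_2$. There it takes a value $b$, independent of $y$, with
\begin{equation}\label{bsize}
|b|\approx\frac{\theta h^{m-1}r}{\|\one_{2Q}\|_X}=\frac{\kappa h^m}{\|\one_\Sigma\|_X}.
\end{equation}

Choose $\eta\in C_0^\infty(\Sigma)$ with $|\nabla^m\eta|\le Ch^{-m}$ such that, for every $y\in Y$, we have $\eta=1$ at $y$ and $y+\theta he_2$, and $\eta=0$ at the other points of $Z(y)$. In setting (i), a bump of radius $h/2$ will do. In setting (ii), take $\eta_1(z_1)\eta_2(z_2)$ times a standard cutoff supported in $Q$ and equal to $1$ on $[-r/2,r/2]^n$. Here $\eta_1$ equals $1$ within distance $h/4$ of $(m+1)h\mathbb{Z}$ and vanishes beyond distance $h/2$, and $\eta_2$ does the same for the set $\{0\}$.

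Put $V:=-b\eta$, and let $\lambda(F)$ be the mean of $-F/b$ over $Y$, regarded as a constant function on $Q$. The function $U+V$ is supported in $2Q$ and vanishes on $E_0$, and $\lambda(U+V)=1$. Thus \eqref{b1} holds for every $E$ with $E\cap\Omega=E_0$. By \eqref{bsize}, so does \eqref{b2}.

To check \eqref{b3}, let $F\in\X$ vanish on $E_0$. Since $F(y+ihe_1)=0$ for $1\le i\le m$, the value $F(y)$ is, up to sign, an $m$-th difference of $F$. Hence
\begin{equation}\label{hor}
|F(y)|\le2^m\inf_{P\in\cP}\ \max_{0\le i\le m}|(F-P)(y+ihe_1)|.
\end{equation}
Next, suppose that $F$ is of class $C^{m-1}$ along the segment $I_y$ from $y$ to $y^+$. It has $m$ zeros there, so $\partial_2^{m-1}F$ vanishes somewhere on $I_y$, by Rolle's theorem. The error formula for Lagrange interpolation at the $m-1$ zeros other than $y^+$ then gives
\begin{equation}\label{ver}
|F(y)|\le C\theta h^{m-1}\osc_{I_y}\partial_2^{m-1}F.
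\end{equation}

In setting (i), we apply \eqref{morrey} on $2Q$ to \eqref{ver}, and on $\Sigma$ to \eqref{hor}. By \eqref{bsize},
\begin{equation}\label{lam}
\frac{|\lambda(F)|}{\|\one_{2Q}\|_X}\le C\av{\nabla^mF}_{2Q},\qquad\frac{\kappa|\lambda(F)|}{\|\one_\Sigma\|_X}\le C\av{\nabla^mF}_\Sigma.
\end{equation}
The boundedness of $M_q$ now gives \eqref{b3}.

In setting (ii), $F$ belongs to $W^{m,1}(I_y)$ for almost every $y\in Y$, and the oscillation in \eqref{ver} is at most $\int_{I_y}|\nabla^mF|$. Let $D_y\subseteq\Sigma$ be the two-dimensional square with center $y$, radius $s$, and sides parallel to $e_1,e_2$. For almost every $y\in Y$ we also have $F\in W^{m,1}(D_y)$. Since $m\ge2$, this space embeds in the bounded continuous functions on $D_y$. By this embedding and the Poincar\'e inequality, the right side of \eqref{hor} is at most $Cs^{m-2}\int_{D_y}|\nabla^mF|$. Averaging both estimates over $Y$, we obtain
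$$|b\lambda(F)|\le\frac{C\theta h^{m-1}r}{|2Q|}\int_{2Q}|\nabla^mF|,\qquad|b\lambda(F)|\le\frac{Ch^m}{|\Sigma|}\int_\Sigma|\nabla^mF|.$$
So \eqref{lam} holds with $L^1$ averages in place of $L^q$ averages, and \eqref{b3} follows from \eqref{cond}.

We have verified \eqref{b1}--\eqref{b3} with a constant $C_0\ge1$ independent of $\kappa$. Take $\kappa_0$ and $\Gamma$ from Lemma \ref{blocks}, and put $\epsilon=1/(4\kappa_0)$. By hypothesis, \eqref{eq1} or \eqref{eq2} fails. Carry out the construction with $\kappa=\kappa_0$ in the first case and with $\kappa=1/\kappa_0$ in the second. Lemma \ref{blocks} shows that no set $E$ with $E\cap\Omega=E_0$ has an extension operator with norm $A$. \hfill$\qed$

\subsection{Proof of Lemma \ref{lp}}

Fix $a_0\in(0,\delta)$. The implied constants below may depend on $X$, $a_0$ and the constant in the hypothesis. Put $\ell(N):=\omega(a_0)/\omega(a_0/N)$. This sequence is nondecreasing, and $1\le\ell(N)\le N$. Applying the hypothesis to $t=(1,\ldots,1)$ and $\tau=(a/N,\ldots,a/N)$, we find that
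\begin{equation}\label{hom}
\omega(a)\approx\ell(N)\,\omega(a/N)\qquad(0<a<\delta,\ N\ge1).
\end{equation}
In particular, $\ell(NN')\approx\ell(N)\ell(N')$. Hence $\lim_{i\to\infty}\ell(N^i)^{1/i}$ exists and is comparable to $\ell(N)$. This limit is a nondecreasing, completely multiplicative function of $N$, so it equals $N^{1/p}$ for some $p\in[1,\infty]$. By \eqref{hom} and monotonicity, $\omega(a)\approx a^{1/p}$ for $0<a<\delta$.

If $p=\infty$, the conclusion follows by comparing $|g|$ with multiples of indicators from above and below. Let $p<\infty$, and let $g=\sum c_j\one_{S_j}$, where $c_j>0$ and the $S_j$ are disjoint sets of measures $\tau_j>0$ with $\sum\tau_j<\delta$. Normalize $g$ so that $\|g\|_p^p=a_0$. Put $t_j=c_j\tau_j^{1/p}$ and $\sigma_j=t_j^p$, so that $\sum\sigma_j=a_0$ and $t_j\approx\omega(\sigma_j)$. Then
$$\|g\|_X\approx\|t\|_\tau\approx\|t\|_\sigma\approx\omega(a_0)\approx\|g\|_p.$$
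The Fatou property extends this estimate from simple functions to all functions that vanish outside a set of measure less than $\delta$. \hfill$\qed$

\end{document}
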